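\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of non-uniqueness for\\ heterogeneous scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghoshal, Sylla, and Venkatesh showed that a scalar conservation law with flux $g(x)h(u)$ can have infinitely many Kru\v{z}kov entropy solutions with the same bounded initial datum if $g$ crosses zero transversally. We give a direct proof of their theorem. One formula defines a rarefaction wave passing through the zero of $g$, and the solutions are obtained by cutting this wave off along level curves of its potential. They are global, have bounded flux, and are continuous in time with values in $L^1$. The proof uses no blow-up theorem, no analysis of characteristics, and no existence theory. It also applies when $g$ keeps its sign, or vanishes to a higher order compensated by the growth of $h$. A comparison argument extends the result to smooth, compactly supported data.
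\end{abstract}

\tableofcontents

\section{Introduction}
We are concerned with the Cauchy problem
\begin{equation}\label{claw}
\begin{aligned}
u_t+f(x,u)_x&=0,\qquad f(x,u)=g(x)h(u),\\
u(x,0)&=u_0(x),
\end{aligned}
\end{equation}
where $h$ is convex. Kru\v{z}kov \cite{K} proved that, for regular fluxes, the entropy inequalities admit at most one bounded solution. For homogeneous fluxes, uniqueness is known to fail among solutions that are only locally bounded; see Goritsky and Gargyants \cite{GG}, and Gargyants, Goritsky, and Panov \cite{GGP}. Ghoshal, Sylla, and Venkatesh \cite{GSV} discovered that a zero of $g$ destroys uniqueness in a bounded region, even for bounded data. Our purpose is to give a simpler proof of their general non-uniqueness theorem \cite[Theorem 2.9]{GSV}. We do not revisit their front tracking theory.

The argument in \cite{GSV} has two stages. A bounded datum is first to evolve into an unbounded stationary profile, and a shock is then released from the singularity at an arbitrary time. For $f=xu^2$ the first stage is explicit, because a bounded stationary state is available on a whole half-line. For a general flux it appeals to a blow-up theorem \cite[Theorem 2.8]{GSV}. There the data are tuned, by the implicit function theorem, so that a family of characteristics reaches the zero of $g$ simultaneously, and these characteristics are shown not to meet earlier.

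We dispense with both stages. We write down a solution $U$ of the associated Hamilton--Jacobi equation on an interval \emph{containing} the zero of $g$. We keep the corresponding wave where $U<m$ to the left of the zero, and where $U<\lambda$ to its right. Every $\lambda\in[0,m]$ gives an entropy solution, and the initial datum does not depend on $\lambda$. No singular profile has to be reached, and blow-up comes out as a consequence.

The underlying mechanism is due to \cite[Lemma 2.3]{GSV}: entropy absorbed on one side of the zero can pay for entropy emitted on the other. Lemma~\ref{interface} below is a time-dependent form of that computation. Labelling stationary states by their flux is familiar from Baiti and Jenssen \cite{BJ} and Audusse and Perthame \cite{AP}, and is used in \cite{GSV,V}. Envelopes of complete integrals, as in Hopf \cite{H}, and shocks obtained from a minimum of potentials, as in Lax \cite{L}, are classical. Our contribution is to take the envelope across the singularity and to truncate it at two different levels.

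\subsection{Structure of the paper}
After fixing definitions and hypotheses, we prove the theorem in section~\ref{nonuni}. Section~\ref{smooth} is a supplement on smooth data, and is the only place where we use results from the literature.

\subsection{Preliminaries}
Write $f\circ u(x,t)=f(x,u(x,t))$ and $q_k=\sgn(u-k)\,[f\circ u-f(x,k)]$. An \emph{entropy solution} of \eqref{claw} is a function $u\in C([0,\infty);L^1_{\rm loc}(\R))$ such that $u(\cdot,0)=u_0$, the flux $f\circ u$ is bounded, and
\begin{equation}\label{ent}
|u-k|_t+(q_k)_x+\sgn(u-k)f_x(x,k)\le0\qquad\text{for all }k\in\R
\end{equation}
in distributions on $\R\times(0,\infty)$. This is the notion of \cite{GSV}, with continuity at all times required in addition. As there, unbounded entropy solutions need not be weak solutions. It suffices to check \eqref{ent} when $\{u=k\}$ is a null set. The remaining $k$ form a countable set and are reached by monotone limits, whatever value in $[-1,1]$ is given to $\sgn(0)$.

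By the chain rule, a locally Lipschitz solution satisfies \eqref{ent} with equality. If $u$ consists of two such solutions separated by a $C^1$ curve $x=\gamma(t)$, integration by parts therefore reduces \eqref{ent} to
\begin{equation}\label{jump}
[q_k]-\dot\gamma\,\big[|u-k|\big]\le0,
\end{equation}
where brackets denote the right trace minus the left trace.

\subsection{Structural assumptions}
We place the zero of $g$ at the origin and assume the following.
\begin{itemize}
\item[(C)] \textbf{Regularity and convexity:} $g$ is locally Lipschitz, $h\in C^1(\R)$ is strictly convex, and $h(0)=h'(0)=0$.
\item[(Z)] \textbf{Compensated zero:} $g(0)=0$, and there are $\kappa>0$ and $p>\eta>0$ such that $|g(x)|\ge\kappa|x|^\eta$ for small $|x|$ and $h(u)\ge\kappa|u|^p$ for large $|u|$.
\end{itemize}
The hypotheses of \cite[Theorem 2.9]{GSV} imply these. Their conditions (R), (S), (SC) contain (C), non-zero one-sided derivatives $g'(0\pm)$ allow $\eta=1$, and their growth condition (CG) provides $p>1$.

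\subsection{Summary of results}
\begin{enumerate}
\item Non-uniqueness: under (C) and (Z), some bounded, compactly supported datum has a continuum of global entropy solutions (Theorem~\ref{main}).
\item Smooth data: under the $C^2$ regularity assumed in \cite{GSV}, the datum can be taken in $C_c^\infty(\R)$ (Corollary~\ref{cor}).
\end{enumerate}

\section{Non-uniqueness}\label{nonuni}

\subsection{A rarefaction wave through the interface}
Choose $a<0$ with $g\neq0$ on $[a,0)$. Let $b$ be the first positive zero of $g$, or $b=\infty$ if there is none, and set $I=(a,b)$. Where $g(x)\ne0$, define the stationary state $w(x,E)$ of level $E\ge0$ by
\[
|g(x)|\,h(w)=E,\qquad g(x)\,w\ge0,
\]
and put $\rho=|w|$. The function $\rho(x,\cdot)$ inverts an increasing convex function with zero slope at the origin. Hence it is concave, $0<\rho_E\le\rho/E$, and $\rho_E\uparrow\infty$ as $E\downarrow0$. By (Z), $\rho(x,E)=O(|x|^{-\eta/p})$ as $x\to0$ for each $E$. We may thus integrate \emph{across} the origin:
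\[
S(x,E)=\int_a^x\rho(y,E)\,dy,\qquad x\in I.
\]
This function is concave in $E$, with $S(x,0)=0$. By dominated convergence $S$ is continuous, as is $S_E=\int_a^x\rho_E\,dy$ for $E>0$. By monotone convergence $S_E\to\infty$ as $E\downarrow0$. Define
\begin{equation}\label{U}
U(x,t)=\max_{E\ge0}\Big\{S(x,E)-tE-\tfrac12E^2\Big\},\qquad x\in I,\ t\ge0.
\end{equation}
Since $S_E-E$ decreases strictly from $+\infty$ to $-\infty$, the maximum is attained at the unique root $F=F(x,t)>0$ of
\begin{equation}\label{F}
S_E(x,F)-F=t.
\end{equation}
Our wave is $v(x,t)=w(x,F(x,t))$, $x\ne0$. For example, if $f=xu^2$ and $a=-1$, then $v=\sgn(x)\sqrt{F/|x|}$, where $\sqrt F\,(F+t)=1+\sgn(x)\sqrt{|x|}$.

\begin{lemma}\label{wave}
The functions $F$ and $U$ are continuous on $I\times[0,\infty)$, and $U\ge F^2/2$. Away from $x=0$, the function $v$ is a locally Lipschitz solution of the equation in \eqref{claw}, and $U$ is $C^1$ with
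\begin{equation}\label{grad}
U_x=|v|>0,\qquad U_t=-F=-|f\circ v|.
\end{equation}
Finally, $v\to0$ as $x\downarrow a$ for each $t$, and $U\to0$ as $t\to\infty$ for each $x$.
\end{lemma}

\begin{proof}
The difference quotients of $E\mapsto S_E(x',E)-E$ are at most $-1$. Comparing its values at $F(x',t')$ and $F(x,t)$ and using \eqref{F}, we get
\[
|F(x',t')-F(x,t)|\le|t'-t|+\Big|\int_x^{x'}\rho_E\big(y,F(x,t)\big)\,dy\Big|.
\]
So $F$ is continuous, and $F$ and $v$ are locally Lipschitz away from $x=0$. Next,
\[
U=S(x,F)-tF-\tfrac12F^2=S(x,F)-FS_E(x,F)+\tfrac12F^2\ge\tfrac12F^2
\]
by concavity. When the first expression is differentiated, the terms containing derivatives of $F$ cancel by \eqref{F}. This gives \eqref{grad} almost everywhere, and hence everywhere off $x=0$, as the right-hand sides are continuous. On each side of the origin we thus have $(v,f\circ v)=\sgn(g)\,(U_x,-U_t)$, so $v_t+(f\circ v)_x=0$.

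Lastly, $F(x,t)\ge\eps>0$ implies $t+\eps\le S_E(x,\eps)$, which fails for $x$ near $a$ and for large $t$. So $F\to0$ in both limits. The claims follow from $g(a)\neq0$ and $0<U\le S(x,F)$.
\end{proof}

\subsection{The entropy inequality at an interface}
At a zero of $g$, it is enough that the modulus of the flux does not jump upwards.

\begin{lemma}\label{interface}
Let $u\in C([0,\infty);L^1_{\rm loc}(\R))$ have bounded flux and satisfy $gu\ge0$. Suppose that \eqref{ent} holds in $(\R\setminus Z)\times(0,\infty)$ for a finite set $Z$. Suppose also that, for each $z\in Z$ and $t>0$, either $u(\cdot,t)$ is continuous at $z$, or
\begin{equation}\label{drop}
g(z)=0\quad\text{and}\quad\limsup_{y\downarrow0}\Big(|f\circ u|(z+y,t)-|f\circ u|(z-y,t)\Big)\le0.
\end{equation}
Then $u$ is an entropy solution.
\end{lemma}

\begin{proof}
Fix $k$. Where $|u|>|k|$ we have $q_k=|f\circ u|-|g|h(k)$, and elsewhere both $q_k$ and $f\circ u$ are $O(|g|)$. Hence $q_k=|f\circ u|+O(|g|)$. So $q_k$ is locally bounded, and under either alternative
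\begin{equation}\label{qdrop}
\limsup_{y\downarrow0}\big(q_k(z+y,t)-q_k(z-y,t)\big)\le0.
\end{equation}
Let $\theta$ be smooth and non-decreasing, with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. Given a test function $\varphi\ge0$, test \eqref{ent} with $\varphi\,\theta(\operatorname{dist}(x,Z)/\eps)$ and let $\eps\to0$. This yields
\begin{multline*}
-\iint\Big(|u-k|\varphi_t+q_k\varphi_x-\sgn(u-k)f_x(x,k)\varphi\Big)dx\,dt\\
\le\limsup_{\eps\to0}\sum_{z\in Z}\int_0^\infty\!\!\int_1^2\theta'(y)\Big((q_k\varphi)(z+\eps y,t)-(q_k\varphi)(z-\eps y,t)\Big)dy\,dt.
\end{multline*}
The right-hand side is non-positive by \eqref{qdrop} and Fatou's lemma.
\end{proof}

\subsection{A continuum of entropy solutions}

\begin{theorem}\label{main}
Assume {\rm(C)} and {\rm(Z)}. There is a compactly supported $u_0\in L^\infty(\R)$ for which \eqref{claw} has a continuum of entropy solutions on $\R\times[0,\infty)$. Each belongs to $C([0,\infty);L^1(\R))$ and satisfies $|f\circ u|\le1$.
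\end{theorem}

\begin{proof}
Fix $0<m<\min\{U(0,0),\frac12\}$. For $\lambda\in[0,m]$ set
\begin{equation}\label{family}
u_\lambda(x,t)=
\begin{cases}
v(x,t)&\text{if }a<x<0\text{ and }U(x,t)<m,\\
v(x,t)&\text{if }0<x<b\text{ and }U(x,t)<\lambda,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
By Lemma~\ref{wave}, $U$ is continuous and strictly increasing in $x$ on all of $I$.

\emph{One datum, distinct functions.} Choose $c\in(a,0)$ with $U(c,0)>m$. Then $u_0:=u_\lambda(\cdot,0)$ vanishes outside $[a,c]$ and is independent of $\lambda$. For $x\in(0,b)$, the function $U(x,\cdot)$ starts above $m$ and tends to $0$. So for $\lambda<\lambda'$ the open set $\{0<x<b,\ t>0,\ \lambda<U<\lambda'\}$ is non-empty, and on it $u_\lambda=0\ne u_{\lambda'}$.

\emph{Bounds and time continuity.} Where $u_\lambda\neq0$ we have $F^2/2\le U<\frac12$. Thus $|f\circ u_\lambda|\le1$ and $|u_\lambda|\le\rho(x,1)$; in particular $u_0$ is bounded. Taking $E=1$ in \eqref{U} shows that $S(x,1)<t+1$ at these points. For $t\le T$ we therefore have the majorant
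\[
|u_\lambda(x,t)|\le\rho(x,1)\,\mathbf 1_{\{x\in I:\ S(x,1)<T+1\}},
\]
whose integral is at most $T+1$. As $t\to t_0$, we have $u_\lambda(x,t)\to u_\lambda(x,t_0)$ except at the at most two points where $U(x,t_0)\in\{\lambda,m\}$. Dominated convergence gives $u_\lambda\in C([0,\infty);L^1(\R))$.

\emph{The shocks.} Let $Z=\{a,0,b\}\cap\R$. For $x\notin Z$, the only discontinuities lie on level curves of $U$. By \eqref{grad} these are $C^1$ curves of speed $F/|v|=f(x,v)/v$, with $v$ on the left and $0$ on the right. Substituting in \eqref{jump}, we find that its left-hand side vanishes unless $k$ lies between $0$ and $v$. In that case it equals
\[
2|g(x)|\Big(h(k)-\frac kv\,h(v)\Big),
\]
which is non-positive by convexity. So \eqref{ent} holds for $x\notin Z$.

\emph{The interfaces.} We have $gu_\lambda\ge0$, and $u_\lambda(\cdot,t)$ is continuous at $a$. If $b<\infty$, then \eqref{drop} holds at $b$, because $u_\lambda=0$ beyond it. At the origin, take a small $y>0$. If $u_\lambda(y,t)=0$, the difference in \eqref{drop} is non-positive. Otherwise
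\[
U(-y,t)<U(y,t)<\lambda\le m,
\]
so the difference equals $F(y,t)-F(-y,t)$, which tends to $0$. Lemma~\ref{interface} completes the proof.
\end{proof}

The other features of the examples in \cite{GSV} can be read off from \eqref{family}. Choose $T$ with $U(0,T)<m/2$. Each $u_\lambda$ is unbounded near $(0,T)$, since $F(0,T)>0$. The solutions with $m/2\le\lambda\le m$ already differ pairwise on $[0,\delta]\times[0,T]$, for every $\delta>0$. If $\log h$ is Lipschitz outside $(-1,1)$, as assumed in \cite{GSV}, then $|h'|\le C(1+h)$, and so $|f_u(x,u_\lambda)|\le C(|g(x)|+1)$. This is their finite speed of propagation on compact sets. Finally, viewing $u_\lambda$ as a function of $(x_1,t)$ gives examples with bounded data in every space dimension.

\section{Smooth initial data}\label{smooth}
Enlarging the datum only increases the flux that arrives at the origin, so \eqref{drop} is preserved. To make this precise we use two classical facts. Consider a flux $\bar f=\bar g(x)\bar h(u)$, where $\bar g\in C^2(\R)$ is constant near $\pm\infty$ and $\bar h\in C_c^2(\R)$.

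First, every datum in $C_c^\infty(\R)$ has an entropy solution that is bounded on bounded time intervals; see \cite[Theorem 5]{K}, and \cite[Theorem 2.3 and Remark 2.4]{CMR} for this formulation. Second, any two bounded solutions of \eqref{ent} in an open set satisfy there
\begin{equation}\label{kato}
\big((u_1-u_2)^+\big)_t+\Big(\mathbf 1_{\{u_1>u_2\}}\big[\bar f(x,u_1)-\bar f(x,u_2)\big]\Big)_x\le0.
\end{equation}
This is the doubling-of-variables inequality from the proof of \cite[Theorem 1]{K}, added to the difference of the two weak formulations. It gives the usual comparison principle on $\R$.

If $\bar f$ is non-decreasing in $u$ on an interval containing the values of $u_1$ and $u_2$, then comparison also holds \emph{on every half-line} $\{x<d\}$, with no boundary condition. Indeed, the flux in \eqref{kato} then lies between $0$ and $L(u_1-u_2)^+$, where $L=\sup|\bar f_u|$. So $\int(u_1-u_2)^+e^{x-Lt}\chi(x)\,dx$ is non-increasing in $t$ for every smooth, bounded, non-increasing $\chi\geq0$ supported in $\{x<d\}$.

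\begin{corollary}\label{cor}
Assume {\rm(C)} and {\rm(Z)}, and suppose that $h\in C^2(\R)$ and $g\in C^2([a_0,0))$ for some $a_0<0$. Then some datum in $C_c^\infty(\R)$ has a continuum of entropy solutions in $C([0,\infty);L^1(\R))$.
\end{corollary}

\begin{proof}
Move $a_0$ towards $0$ and, if necessary, replace $(u,g,h)$ by $(-u,-g,h(-\,\cdot))$, so that $g>0$ on $[a_0,0)$. Construct $u_\lambda$ with $a\in(a_0,0)$. Choose $\tilde u_0\in C_c^\infty((a_0,0))$ with $\tilde u_0\ge u_0$, and let $M=\max f(x,\tilde u_0(x))$. Extend $g|_{[a_0,0)}$ to a positive function $\hat g\in C^2((-\infty,0))$ that is constant near $-\infty$.

For each $d<0$ to the right of the support of $\tilde u_0$, take a positive $g_d\in C^2(\R)$ that equals $\hat g$ on $(-\infty,d]$ and is constant near $+\infty$. The stationary solution $w_d>0$ given by $g_dh(w_d)=M$ is bounded. Choose $\bar h\in C_c^2(\R)$ equal to $h$ on $[0,\sup w_d]$, and let $u^d$ be the solution with flux $g_d\bar h$ and datum $\tilde u_0$. Comparison gives $0\le u^d\le w_d$, so $u^d$ is an entropy solution for the flux $g_dh$.

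This flux is increasing in $u\ge0$. Comparison on half-lines therefore shows that $u^d$ vanishes to the left of the support of $\tilde u_0$, that $u^d\ge u_\lambda$ on $\{x<d\}$, and that $u^d=u^{d'}$ on $\{x<\min(d,d')\}$. Hence the $u^d$ patch together to a function $\tilde u$ on $\{x<0\}$ that satisfies \eqref{ent} for the original flux. It vanishes for $x\le a_0$, and
\[
u_\lambda\le\tilde u\le\rho(x,M)\qquad\text{for }a_0<x<0.
\]
Let $\tilde u_\lambda=\tilde u$ for $x<0$ and $\tilde u_\lambda=u_\lambda$ for $x\geq0$. By the upper bound, which is integrable, $\tilde u_\lambda$ has bounded flux and lies in $C([0,\infty);L^1(\R))$. By the lower bound, it inherits \eqref{drop} at the origin from $u_\lambda$. Lemma~\ref{interface}, with $Z=\{0,b\}\cap\R$, shows that the $\tilde u_\lambda$ are entropy solutions with datum $\tilde u_0$. They differ pairwise on $\{x>0\}$.
\end{proof}

\end{document}
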